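\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
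\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\title{Serrin Rigidity for the Homogeneous $k$-Hessian Equation\\ outside an Arbitrary Compact Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\le k<n$ and let $K\subset\R^n$ be any nonempty compact set. Suppose that an admissible viscosity solution of
\[
\sigma_k(D^2u)=0\quad\text{in }\R^n\setminus K
\]
grows sublinearly, and that $u/\dist(\cdot,K)$ tends to a positive constant at $K$. We prove that $K$ is a ball and that $u$ is radial. This removes star-shapedness, $(k-1)$-convexity, connectedness, boundary regularity, $C^{1,1}$ regularity of the solution and the prescribed asymptotics from the rigidity theorems of Z.~Zhang. One argument covers the regimes $2k<n$, $2k=n$ and $2k>n$. The growth condition is optimal: for every $2\le k<n$ we construct a solution of the overdetermined problem with linear growth outside a convex body which is not a ball.
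\end{abstract}

\section{Introduction}

This paper concerns the exterior overdetermined problem for the equation
\begin{equation}\label{eq:main}
\sigma_k(D^2u)=0,\qquad 2\le k<n.
\end{equation}
Here $\sigma_j(M)$ is the $j$th elementary symmetric function of the eigenvalues of a symmetric matrix $M$, and $\sigma_0=1$. We write $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ for the G\aa rding cone, both of vectors and of matrices, and we work on the admissible branch $D^2u\in\partial\Gamma_k$. The classical theory is due to Caffarelli, Nirenberg and Spruck \cite{CNS}, and the theory of Hessian measures to Trudinger and Wang \cite{TW1,TW2}. Following \cite{Zhang}, put
\[
q=\frac{n-k}{k},\qquad
F(t)=\frac{t^{1-q}-1}{1-q}\quad(q\ne1),\qquad F(t)=\log t\quad(q=1).
\]
The fundamental solution of \eqref{eq:main} is $U(x)=F(|x|)$.

Serrin \cite{Serrin} proved by moving planes that the ball is the only smooth bounded domain whose torsion function has constant normal derivative, and Weinberger \cite{Weinberger} found an integral proof. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} extended the theorem to Hessian equations by combining integral identities with Newton's inequalities. Vogel \cite{Vogel} treated quasilinear problems in domains with no assumed regularity, reading the boundary conditions as limits. In exterior domains, the case $k=1$ was settled by Reichel \cite{Reichel}; see Garofalo and Sartori \cite{GS} and Poggesi \cite{Poggesi} for integral proofs for the $p$-Laplacian. Wang and Wang \cite{WW} studied the exterior Hessian problem with positive right-hand side and quadratic growth. For $k=n$, the distance from any smooth convex body solves the homogeneous equation and has constant gradient length, as noted in \cite{Zhang}.

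For $2\le k<n$, exterior $C^{1,1}$ solutions of \eqref{eq:main} were constructed by Ma and Zhang \cite{MZ} and, when $2k<n$, by Xiao \cite{Xiao}. Yin and Zhou \cite{YZ} characterized balls by the constant gradient condition among convex domains when $2k<n$. The strongest result known to us is that of Z.~Zhang \cite{Zhang}. It gives rigidity in all three regimes for smooth, strictly star-shaped, strictly $(k-1)$-convex domains, and for $C^{1,1}$ solutions with prescribed behavior at infinity. That proof works with smooth solutions of nondegenerate exterior problems, whose construction and estimates use the geometric hypotheses. We show that no hypothesis on the set is needed, and we determine the growth rate at which rigidity fails.

\begin{definition}
A continuous function $u$ on an open set is a \emph{subsolution} of \eqref{eq:main} if $D^2\varphi(x)\in\overline\Gamma_k$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $x$. It is a \emph{supersolution} if $D^2\varphi(x)\notin\Gamma_k$ whenever $\varphi$ touches $u$ from below at $x$. It is a \emph{solution} if it is both.
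\end{definition}

This is the usual admissible viscosity notion, and it includes the solutions considered in \cite{MZ,Xiao,YZ,Zhang}. For a compact set $K$ we write $E=\R^n\setminus K$ and $d(x)=\dist(x,K)$.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $2\le k<n$, let $K\subset\R^n$ be a nonempty compact set, and let $u\in C(E)$ be a solution of \eqref{eq:main} in $E$. Suppose that, for a constant $c>0$,
\begin{align}
u(x)/d(x)&\to c&&\text{as }d(x)\to0,\label{eq:N}\\
u(x)/|x|&\to0&&\text{as }|x|\to\infty.\label{eq:growth}
\end{align}
Then there are $x_0\in\R^n$ and $R>0$ such that
\[
K=\overline{B_R(x_0)},\qquad u(x)=cR\,F\Bigl(\frac{|x-x_0|}{R}\Bigr).
\]
\end{theorem}

If $K$ is the closure of an open set with $C^1$ boundary and $u\in C^1(\overline E)$, then \eqref{eq:N} says exactly that $u=0$ and $u_\nu=c$ on $\partial K$, where $\nu$ points into $E$. After subtracting a constant, we obtain the three theorems of \cite{Zhang} without their geometric assumptions.

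\begin{corollary}\label{cor}
Let $2\le k<n$ and let $\Omega$ be a nonempty bounded open set with $C^1$ boundary. Let $u\in C^1(\R^n\setminus\Omega)$ solve \eqref{eq:main} outside $\overline\Omega$, with $u$ constant and $u_\nu=c>0$ on $\partial\Omega$. In each of the following cases, $\Omega$ is a ball of radius $R$ and $u$ is radial.
\begin{enumerate}
\item $2k<n$, $u=-1$ on $\partial\Omega$ and $u\to0$ at infinity. Then $R=(n-2k)/(kc)$.
\item $2k=n$ and $u=\mathcal A\log|x|+O(1)$. Then $R=\mathcal A/c$.
\item $2k>n$ and $u=\mathfrak a|x|^{1-q}+O(1)$. Then $R=(\mathfrak a(1-q)/c)^{1/q}$.
\end{enumerate}
\end{corollary}

In (i) it is enough to assume $|Du|=c$, since $u\ge-1$ by comparison. Our second theorem shows that $o(|x|)$ cannot be replaced by $O(|x|)$ in \eqref{eq:growth}, for any $n$ and $k$ in our range.

\begin{theorem}[Failure at linear growth]\label{thm:sharp}
For every $2\le k<n$ there are a uniformly convex body $K$ with $C^2$ boundary, which is not a ball, a constant $c>0$, and a nonnegative solution $u\in C^{1,1}_{\mathrm{loc}}(\overline E)$ of \eqref{eq:main} such that
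\[
u=0\quad\text{and}\quad u_\nu=c\quad\text{on }\partial K,\qquad \sup_E|Du|<\infty.
\]
\end{theorem}

The proof of Theorem~\ref{thm:rigidity} has three ingredients. First, reflection and comparison turn sublinear growth into a precise expansion at infinity. Second, a two-point maximum principle extends the sharp gradient bound of \cite{Zhang}, which builds on a $P$-function of \cite{MZ}, to viscosity solutions outside any compact set. Third, a weighted divergence identity with a nonnegative integrand in $E$ replaces the curvature inequality on the boundary. This identity can be applied to mollifications of $u$, so no approximating exterior problem has to be solved. The choice of normalization, the scaling field $x\cdot Du-(1-q)u$ with its conserved current, and the sign of the constant term when $2k>n$ are taken from \cite{Zhang}. The pairing of integral identities with Newton's inequalities is in the spirit of \cite{BNST,YZ}.

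Section~\ref{sec:prelim} collects the algebraic and analytic tools and the behavior at infinity. Section~\ref{sec:gradient} contains the gradient estimates. Theorems~\ref{thm:rigidity} and~\ref{thm:sharp} are proved in Sections~\ref{sec:rigidity} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Newton tensors and level sets}

The Newton tensors are defined by $T_0=I$ and $T_j(M)=\sigma_j(M)I-T_{j-1}(M)M$. They satisfy
\[
T_{j-1}(M):M=j\sigma_j(M),\qquad \tr T_j(M)=(n-j)\sigma_j(M),\qquad \diver T_j(D^2w)=0.
\]
If $M\in\overline\Gamma_k$ and $j\le k-1$, then $T_j(M)\ge0$. The cone $\Gamma_k$ is convex and is preserved by adding nonnegative matrices. We write $M(\xi,\eta)=M\xi\cdot\eta$ and
\[
q'=\frac{n-k+1}{k-1}>q.
\]
Let $\Sigma$ be a compact regular level set of a smooth function $w$, with normal $\nu=Dw/|Dw|$. Let $H_j$ be $\sigma_j$ of its principal curvatures. Then
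\begin{equation}\label{eq:mink}
H_j=\frac{T_j(D^2w)(Dw,Dw)}{|Dw|^{j+2}},\qquad
\int_\Sigma (x\cdot\nu)H_{k-1}\,dS=q'\int_\Sigma H_{k-2}\,dS.
\end{equation}
The second identity is the Hsiung--Minkowski formula \cite{Hsiung}, which holds on every closed oriented hypersurface.

For $\kappa\in\Gamma_k\subset\R^{n-1}$ put $Q_j=\sigma_j(\kappa)/\sigma_{j-1}(\kappa)$. Newton's inequalities give $Q_1\ge\dots\ge Q_k$ and
\begin{equation}\label{eq:newton}
\frac{Q_k}{q}\le\frac{Q_{k-1}}{q'},\qquad
(k+1)\sigma_{k+1}\sigma_{k-1}\le\Bigl(k-\frac1q\Bigr)\sigma_k^2 .
\end{equation}
Equality holds in the first of these only if $\kappa_1=\dots=\kappa_{n-1}$.

\begin{lemma}\label{lem:alg}
Let $\kappa\in\R^{n-1}$ and $r,\ell>0$.
\begin{enumerate}
\item $(\kappa,-r)\in\overline\Gamma_k$ if and only if $\kappa\in\Gamma_k$ and $Q_k(\kappa)\ge r$. If the last inequality is strict, then $(\kappa,-r)\in\Gamma_k$.
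\item Suppose that $\kappa\in\Gamma_k$ and $\ell\kappa_i<1$ for all $i$, and put $\tilde\kappa_i=\kappa_i/(1-\ell\kappa_i)$. Then $\tilde\kappa\in\Gamma_k$ and
\[
\frac{q}{Q_k(\tilde\kappa)}\le\frac{q}{Q_k(\kappa)}-\ell .
\]
\item For every $M\in\overline\Gamma_k$,
\[
\cS(M):=\sigma_{k-1}(M)I-\Bigl(1-\frac q{q'}\Bigr)T_{k-1}(M)\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\sigma_j(\kappa,-r)=\sigma_j(\kappa)-r\sigma_{j-1}(\kappa)$, by induction on $j$ in one direction and by the monotonicity of $Q_j$ in the other.

For (ii), the path $\kappa_i/(1-t\kappa_i)$, $0\le t\le\ell$, solves $\dot\kappa_i=\kappa_i^2\ge0$, so it stays in $\Gamma_k$. Along it $\dot\sigma_j=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$. By \eqref{eq:newton},
\[
\dot Q_k=\frac{k\sigma_k^2-(k+1)\sigma_{k+1}\sigma_{k-1}}{\sigma_{k-1}^2}\ge\frac{Q_k^2}{q},
\]
and we integrate.

For (iii), let $\lambda$ be one eigenvalue of $M$ and let $\kappa$ list the others. The corresponding eigenvalue of $\cS(M)$ is
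\begin{equation}\label{eq:Seig}
\frac q{q'}\,\sigma_{k-1}(\kappa)+\lambda\,\sigma_{k-2}(\kappa).
\end{equation}
If $\lambda\ge0$, both terms are nonnegative. If $\lambda<0$, then (i) and \eqref{eq:newton} give $-\lambda\le Q_k\le(q/q')Q_{k-1}$.
\end{proof}

\subsection{Viscosity solutions}

Solutions are preserved by similarities of $\R^n$, positive multiples, addition of affine functions and locally uniform limits. We denote by $u_\delta$ the standard mollification of $u$. The following facts are well known.

\begin{lemma}\label{lem:visc}
\leavevmode
\begin{enumerate}
\item If $u$ is a subsolution, then $D^2u_\delta\in\overline\Gamma_k$. In particular, subsolutions are subharmonic, and sums of subsolutions are subsolutions.
\item If $u$ is a subsolution and $w$ a supersolution in a bounded open set, both continuous on its closure, then $u-w$ attains its maximum on the boundary.
\item If $u$ is a solution, then $\sigma_k(D^2u_\delta)\to0$ in $L^1_{\mathrm{loc}}$.
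\item A bounded solution in $B_r$ is Lipschitz in $B_{r/2}$, with $|Du|\le C(n,k)\,r^{-1}\operatorname{osc}_{B_r}u$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $\overline\Gamma_k$ is an intersection of half-spaces $\{M:\tr(aM)\ge0\}$ with $a\ge0$. Linear elliptic inequalities with constant coefficients are preserved by mollification, and (i) follows. If (ii) failed, then for small $\eps,\delta$ a vertical translate of $u_\delta+\eps|x|^2$ would touch $w$ from below, although its Hessian lies in $\Gamma_k$.

Let $u$ be a solution near a closed ball. By \cite{CNS}, the ball carries smooth admissible solutions of $\sigma_k(D^2u_j)=1/j$ whose boundary values converge uniformly to those of $u$. Each $u_j$ is a subsolution of \eqref{eq:main}, and $u_j-j^{-1/k}|x|^2$ is a supersolution. Thus $u_j\to u$ uniformly, by (ii). Hessian measures are weakly continuous under locally uniform convergence \cite[Theorem~1.1]{TW1}. So the Hessian measure of $u$ vanishes, and the nonnegative functions $\sigma_k(D^2u_\delta)$ tend weakly to zero. This is (iii). The estimate in (iv) holds for smooth admissible solutions with constant right-hand side \cite{Trudinger,CW}, and it passes to the limit.
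\end{proof}

The eigenvalues of $D^2U$ are $|x|^{-q-1}(1,\dots,1,-q)$. Hence $D^2U\in\Gamma_{k-1}$ and $T_{k-1}(D^2U)>0$. Up to a positive factor, the linearization of \eqref{eq:main} at $U$ is
\begin{equation}\label{eq:L}
\cL=\partial_r^2+\frac qr\,\partial_r+\frac{q}{(n-1)r^2}\,\Delta_{S^{n-1}} .
\end{equation}

\begin{lemma}\label{lem:savin}
Let $D\Subset D'\Subset\R^n\setminus\{0\}$ be open. If $u$ is a solution in $D'$ and $\|u-U\|_{L^\infty(D')}$ is sufficiently small, then $u$ is smooth in $D$ and $\|u-U\|_{C^3(D)}\le C\|u-U\|_{L^\infty(D')}$.
\end{lemma}

\begin{proof}
We use Savin's theorem \cite{Savin}. Let $\mathcal F(N,x)$ be nondecreasing in $N$, smooth and uniformly elliptic near $N=0$, and such that $\mathcal F(0,x)=0$. Then a viscosity solution of $\mathcal F(D^2w,x)=0$ which is small enough in $L^\infty$ is small in $C^{2,\alpha}$ in the interior. This applies to $w=u-U$ with
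\[
\mathcal F(N,x)=\sup\{t:\ D^2U(x)+N-tI\in\overline\Gamma_k\},
\]
because $T_{k-1}(D^2U)>0$. Schauder theory then bounds the higher derivatives. Finally $w$ solves the linear equation with coefficients $\int_0^1T_{k-1}(D^2U+tD^2w)\,dt$, which gives the estimate.
\end{proof}

\subsection{The behavior at infinity}

From here to the end of Section~\ref{sec:rigidity}, $u$ and $K$ are as in Theorem~\ref{thm:rigidity}. We translate so that $0\in K\subset B_\rho$ and set $u=0$ on $K$. By \eqref{eq:N}, $u$ is continuous and has a local minimum at each point of $K$. Hence $u$ is a subsolution in all of $\R^n$.

\begin{proposition}\label{prop:infinity}
The function $u$ is positive in $E$ and Lipschitz in $\R^n$. It is smooth for large $|x|$, and there are $A>0$ and $A_0\in\R$ such that
\begin{equation}\label{eq:asym}
\bigl|D^j(u-AU-A_0)\bigr|=O(|x|^{-q-j}),\qquad j=0,1,2.
\end{equation}
\end{proposition}

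\begin{proof}
We have $|u|\le Cd$ by \eqref{eq:N} and \eqref{eq:growth}. Lemma~\ref{lem:visc}(iv), applied in the balls $B_{d(x)}(x)$, shows that $u$ is Lipschitz and that $|Du|\to0$ at infinity.

Let $H$ be an open half-space disjoint from $K$, and let $x^*$ be the reflection of $x\in H$ in $\partial H$. Then $u(x^*)-u(x)=o(|x-x^*|)$ as $|x|\to\infty$. This follows from the decay of $Du$ when $|x-x^*|\le|x|/2$, and from \eqref{eq:growth} otherwise. The function $|x-x^*|$ is affine in $H$. We compare the subsolution $u(x^*)$ with the solution $u(x)+\eps|x-x^*|$ in $H\cap B_s$, and let $s\to\infty$ and $\eps\to0$. The result is $u(x^*)\le u(x)$. Taking for $\partial H$ the bisector of two points, we obtain
\begin{equation}\label{eq:reflect}
u(y)\le u(x)\qquad\text{whenever }|x|\ge|y|+2\rho .
\end{equation}
In particular $u\ge\max_{\overline B_\rho}u>0$ outside $B_{3\rho}$. Since $u>0$ also where $d$ is small and positive, comparison with constants gives $u>0$ in $E$.

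Let $M(r)$ and $m(r)$ be the maximum and minimum of $u$ on $\partial B_r$. The function $M$ is nondecreasing. So is $m$ for $r\ge\rho$, by \eqref{eq:reflect} and comparison with constants. Now compare $u$ on annuli with the solutions $aU+b$, $a\ge0$. As functions of $\tau=F(r)$, we find that $M$ is convex for $r>0$ and $m$ is concave for $r\ge\rho$. Thus $dm/d\tau$ decreases to a limit $A\ge0$, and for $r\ge2\rho$,
\[
0\le M(r)-m(r)\le m(r+2\rho)-m(r)\le Cr^{-q}.
\]
It follows that the slope of the convex function $M-m$ tends to zero. Indeed, if $q\le1$ then $\tau\to\infty$, while if $q>1$ then $r^{-q}=o(F(\infty)-\tau)$. So $dM/d\tau$ increases to $A$. Since $M(0+)=0$ and $M\not\equiv0$, we have $A>0$. Moreover $M-A\tau$ decreases and $m-A\tau$ increases to a common limit $A_0$. This proves \eqref{eq:asym} for $j=0$.

On $\{1/2<|y|<2\}$ we now have
\[
A^{-1}r^{q-1}\bigl(u(ry)-AF(r)-A_0\bigr)=U(y)+O(1/r),
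\]
and Lemma~\ref{lem:savin} gives the remaining assertions.
\end{proof}

Define $R_*$ by $cR_*=A-(1-q)A_0$. By \eqref{eq:asym},
\begin{equation}\label{eq:Zinf}
x\cdot Du-(1-q)u\longrightarrow cR_*\qquad\text{as }|x|\to\infty .
\end{equation}
Let $L=\sup u=\lim_{|x|\to\infty}u$. Then $L=\infty$ if $q\le1$, and $L=cR_*/(q-1)$ if $q>1$. We fix a region $G=\{|x|>r_1\}\subset E$ in which $u$ is smooth and
\begin{equation}\label{eq:G}
|Du|\asymp|x|^{-q},\qquad |D^2u|\le C|x|^{-q-1},\qquad
T_{k-1}(D^2u)\ge C^{-1}|x|^{-(k-1)(q+1)}I .
\end{equation}

\section{Gradient estimates}\label{sec:gradient}

\subsection{The sharp upper bound}

For $a>0$ let $\phi_a(s)=caF(s/a)$, so that $\phi_a(a)=0$ and $\phi_a'(s)=c(a/s)^q$. Define the positive number
\[
R=R_*\quad\text{if }q\ge1,\qquad R=(A/c)^{1/q}\quad\text{if }q<1 .
\]

\begin{proposition}\label{prop:grad}
We have $u=\phi_R(v)$, where $v\ge R$ is $1$-Lipschitz in $\R^n$. In particular $u<L$. Moreover $R\le R_*$.
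\end{proposition}

\begin{proof}
Fix $a>R$ and, for now, put $v=\phi_a^{-1}(u)\ge a$. This is well defined, since $L<\sup\phi_a$ when $q>1$. In $G$ we have $|Dv|=c^{-1}(v/a)^q|Du|$. By \eqref{eq:asym}, this tends at infinity to $0$ if $q\ge1$, and to $(R/a)^{q/(1-q)}<1$ if $q<1$. So $v$ is Lipschitz, and $|Dv|\le1$ outside some ball $B$. Consequently $v(x)-v(y)\le|x-y|+C$, where we may take $C=0$ if the segment $[x,y]$ misses $B$. Hence
\begin{equation}\label{eq:bounded}
\{(x,y):v(x)-v(y)>b|x-y|\}\quad\text{is bounded for every }b>1 .
\end{equation}
By the chain rule, $v$ and its positive multiples satisfy, in the viscosity sense,
\begin{equation}\label{eq:v}
D^2v-\frac qv\,Dv\otimes Dv\in\partial\Gamma_k\quad\text{in }E .
\end{equation}

Fix $\mu>1$. For $b>\mu$ let
\[
S(b)=\sup_{x,y\in\R^n}\bigl\{v(x)-\mu v(y)-b|x-y|\bigr\}.
\]
This is a finite convex function of $b$, so it is continuous. Also $S(b)\ge(1-\mu)a$, with equality for large $b$. We claim that
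\begin{equation}\label{eq:gap}
S(b)\notin\bigl((1-\mu)a,\,0\bigr)\qquad\text{for all }b>\mu .
\end{equation}

Suppose that \eqref{eq:gap} fails. Any pair at which the expression in braces exceeds $(1-\mu)a$ belongs to the set \eqref{eq:bounded}. So the supremum is attained at a pair $(x,y)$ with $v(x)>v(y)$, and in particular $x\in E$. Put $\ell=|x-y|$ and $e=(x-y)/\ell$. Maximality gives $v(y+\tau e)-v(y)\ge b\tau/\mu$ for $0<\tau<\ell$. If $y\in K$, then \eqref{eq:N} bounds the left side by $\tau+o(\tau)$, which contradicts $b>\mu$. Thus $y\in E$.

Put $s=v(x)/b$ and $t=\mu v(y)/b$. Since $S(b)<0$, we can choose $0<\ell_0<\ell_1<\ell$ with
\begin{equation}\label{eq:st}
s-\ell_0<t .
\end{equation}
Let $P$ be the orthogonal projection onto $e^\perp$. The Hessian $\mathsf A$ of $b|x-y|$ is the quadratic form $b|P(\xi-\eta)|^2/\ell$, and $\mathsf A^2=(2b/\ell)\mathsf A$. For each $\eps>0$, the theorem of sums \cite[Theorem~3.2]{CIL} provides a limiting superjet $(be,bX)$ of $v$ at $x$ and a limiting subjet $(be,bY)$ of $\mu v$ at $y$ with $\operatorname{diag}(bX,-bY)\le\mathsf A+\eps\mathsf A^2$. For small $\eps$ this gives
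\begin{equation}\label{eq:sums}
X(\xi,\xi)-Y(\eta,\eta)\le\frac{|P(\xi-\eta)|^2}{\ell_1}\qquad(\xi,\eta\in\R^n).
\end{equation}
By \eqref{eq:v},
\begin{equation}\label{eq:XY}
X-\frac qs\,e\otimes e\in\overline\Gamma_k,\qquad Y-\frac qt\,e\otimes e\notin\Gamma_k .
\end{equation}

For $\xi\in e^\perp$ define $\kappa(\xi,\xi)=\sup_{\tau\in\R}X(\xi+\tau e,\xi+\tau e)$. By \eqref{eq:sums} with $\eta=0$, this supremum is finite. It is therefore a quadratic form on $e^\perp$, with $\kappa\le I/\ell_1$ and $X\le\kappa\oplus0$. Using \eqref{eq:sums} again,
\[
Y(\eta,\eta)\ge\sup_{\xi\in e^\perp}\Bigl\{\kappa(\xi,\xi)-\frac{|\xi-P\eta|^2}{\ell_0}\Bigr\}
=\tilde\kappa(P\eta,P\eta),\qquad \tilde\kappa=\kappa(I-\ell_0\kappa)^{-1}.
\]
The first relation in \eqref{eq:XY} and Lemma~\ref{lem:alg}(i) give $\kappa\in\Gamma_k$ and $q/Q_k(\kappa)\le s$. Lemma~\ref{lem:alg}(ii) and \eqref{eq:st} then give $q/Q_k(\tilde\kappa)<t$. Hence $\tilde\kappa\oplus(-q/t)\in\Gamma_k$. Since $Y\ge\tilde\kappa\oplus0$, this contradicts the second relation in \eqref{eq:XY}, and \eqref{eq:gap} is proved.

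By continuity, $S(b)=(1-\mu)a$ for all $b>\mu$. Letting $b$ and $\mu$ decrease to $1$, we see that $v$ is $1$-Lipschitz. Letting $a\downarrow R$ proves the first assertion.

Finally, let $q<1$. Since $0\in K$, we have $u(x)\le\phi_R(R+|x|)$. By \eqref{eq:asym} this reads
\[
\frac{A|x|^{1-q}-cR_*}{1-q}+o(1)\le\frac{A(R+|x|)^{1-q}-cR}{1-q}.
\]
Letting $|x|\to\infty$ gives $R\le R_*$.
\end{proof}

From now on $v=\phi_R^{-1}(u)$. Put $g=\phi_R'\circ\phi_R^{-1}$, which is smooth and positive on $[0,L)$. The proposition says that
\begin{equation}\label{eq:g}
|Du|\le g(u)\le c\qquad\text{almost everywhere.}
\end{equation}

\subsection{The gradient near the compact set}

\begin{lemma}\label{lem:layer}
For every $\theta>0$ there is $d_\theta>0$ such that, on each compact subset of $\{0<d<d_\theta\}$, we have $\bigl||Du_\delta|-c\bigr|\le\theta$ for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
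Let $0<\beta<1$, and let $x\in E$ be so close to $K$ that $|u-cd|\le\beta^2d$ on $\{d\le2r\}$, where $r=d(x)$. Write $x=y+r\nu$ with $y\in K$ and $|\nu|=1$. The function
\[
h(z)=\frac{u(x+\beta rz)-cr}{\beta r}-c\,\nu\cdot z
\]
is a $2c$-Lipschitz solution in $B_1$. Since
\[
d(x+\beta rz)\le r|\nu+\beta z|\le r\bigl(1+\beta\,\nu\cdot z+\beta^2/2\bigr),
\]
we have $h\le(2+c/2)\beta$. Also $h(0)\ge-\beta$. Any uniform limit of such functions as $\beta\to0$ is subharmonic, nonpositive and zero at the origin, so it vanishes identically. By the Arzel\`a--Ascoli theorem, $\sup|h|\to0$ as $\beta\to0$, uniformly in $x$. Lemma~\ref{lem:visc}(iv) now shows that, for a small $\beta$ depending on $\theta$, we have $|Du-c\nu|\le\theta$ almost everywhere in $B_{\beta r/2}(x)$. Since $\nu$ is a fixed vector, $Du_\delta$ satisfies the same bound in $B_{\beta r/4}(x)$ for small $\delta$. A finite covering completes the proof.
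\end{proof}

\section{The proof of rigidity}\label{sec:rigidity}

\noindent\textit{Proof of Theorem~\ref{thm:rigidity}.}
We write
\[
w=u_\delta,\qquad p=Dw,\qquad T=T_{k-1}(D^2w),\qquad T'=T_{k-2}(D^2w),\qquad \sigma=\sigma_k(D^2w).
\]
The function $w$ is smooth with $D^2w\in\overline\Gamma_k$ on all of $\R^n$, and $w\to u$ uniformly. If $\psi\in C_c^\infty(0,L)$, then for small $\delta$ the support of $\psi(w)$ lies in a fixed compact subset of $E$. On that set $\sigma\to0$ in $L^1$ by Lemma~\ref{lem:visc}(iii).

\step{Step 1: two conserved fluxes.}
Let $Z=x\cdot p-(1-q)w$. We claim that there is $\Phi>0$ such that, for all $\psi\in C_c^\infty(0,L)$,
\begin{align}
\lim_{\delta\to0}\int\psi(w)\,T(p,p)\,dx&=\Phi\int\psi\,dt,\label{eq:flux1}\\
\lim_{\delta\to0}\int\psi(w)\,Z\,T(p,p)\,dx&=cR_*\Phi\int\psi\,dt.\label{eq:flux2}
\end{align}
The field $W=T_k(D^2w)x-qTp$ has divergence $(n-k)\sigma-qk\sigma=0$ in $\R^n$. Since $DZ=qp+D^2w\,x$, we have $T\,DZ=\sigma x-W$. Therefore
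\[
\diver(Tp)=k\sigma,\qquad \diver(Z\,Tp)=(kZ+x\cdot p)\,\sigma-W\cdot p .
\]
Multiply these identities by $\zeta(w)$, where $\zeta\in C_c^\infty(0,L)$, and integrate. The field $\zeta(w)p$ is the gradient of $-\int_w^L\zeta$, which has compact support in $\R^n$. So the term containing $W$ vanishes. The terms containing $\sigma$ tend to zero. This proves \eqref{eq:flux1} and \eqref{eq:flux2} for $\psi=\zeta'$, that is, whenever $\int\psi=0$.

It remains to treat one function with integral one. Let $\psi_1\ge0$ be such a function, supported in $(t_1,L)$. As $t_1\uparrow L$, the set $\{u>t_1\}$ leaves every compact set, so we may assume that it lies in $G$. There $w\to u$ in $C^2_{\mathrm{loc}}$. Hence both limits exist and equal the corresponding integrals for $u$, and we have just seen that they do not depend on $\psi_1$. The first is a number $\Phi$, positive by \eqref{eq:G}. Letting $t_1\uparrow L$ and using \eqref{eq:Zinf}, we find that the second is $cR_*\Phi$.

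\step{Step 2: the Minkowski formula near $K$.}
Fix $m=2n$, so that $(m+1)q>1$. Let $\psi_0\ge0$ be smooth, with integral one and compact support in $(0,\tau)$. In this step $o(1)$ denotes a quantity which tends to zero when first $\delta\to0$ and then $\tau\to0$.

Since $u>0$ in $E$ and $u\to L$ at infinity, $d$ tends to zero uniformly on $\{u\le2\tau\}$ as $\tau\to0$. By Lemma~\ref{lem:layer}, $|p|=c+o(1)$ uniformly on the support of $\psi_0(w)$. The level sets of $w$ in this support are thus compact and regular. By \eqref{eq:mink} and the coarea formula,
\[
q'\int\psi_0(w)\,|p|^{1-k}\,T'(p,p)\,dx=\int\psi_0(w)\,|p|^{-k-1}(x\cdot p)\,T(p,p)\,dx .
\]
On the same support, $|p|^{-k-1}x\cdot p=c^{-k-1}Z+o(1)$ uniformly. Since $T\ge0$, Step~1 shows that the right side is $c^{-k}R_*\Phi+o(1)$. Since $T'\ge0$, we conclude that
\begin{equation}\label{eq:inner}
\int\psi_0(w)\,|p|^{m+2}\,T'(p,p)\,dx=\frac{c^{m+1}\Phi}{q'}\,R_*+o(1).
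\end{equation}

\step{Step 3: the weighted divergence identity.}
Using $T'D^2w=\sigma_{k-1}(D^2w)I-T$, we compute
\begin{align}
\diver\bigl(|p|^{m+2}T'p\bigr)
&=|p|^m\bigl[(m+k+1)\sigma_{k-1}(D^2w)|p|^2-(m+2)T(p,p)\bigr]\notag\\
&=\cE[w]-\gamma\,g(w)^m\,T(p,p),\label{eq:div}
\end{align}
where
\[
\gamma=(m+2)-(m+k+1)\Bigl(1-\frac q{q'}\Bigr)=\frac{(m+1)q-1}{q'}>0
\]
and
\[
\cE[w]=(m+k+1)\,|p|^m\,\cS(D^2w)(p,p)+\gamma\bigl(g(w)^m-|p|^m\bigr)T(p,p).
\]
Take $\psi_0$ and $\psi_1$ as above, with $\tau<t_1$, and put $\zeta(t)=\int_0^t(\psi_0-\psi_1)$. Then $0\le\zeta\le1$ and $\zeta=1$ on $[\tau,t_1]$. Testing \eqref{eq:div} with $\zeta(w)$ gives
\begin{equation}\label{eq:tested}
\begin{split}
&\int\psi_0(w)|p|^{m+2}T'(p,p)\,dx+\int\zeta(w)\,\cE[w]\,dx\\
&\qquad=\gamma\int\zeta(w)g(w)^mT(p,p)\,dx+\int\psi_1(w)|p|^{m+2}T'(p,p)\,dx .
\end{split}
\end{equation}
We let $\delta\to0$, and then $\tau\to0$ and $t_1\to L$. The first integral is given by \eqref{eq:inner}.

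On the support of $\zeta(w)$, \eqref{eq:g} gives $|p|\le g(w)+o(1)$ uniformly as $\delta\to0$. Together with Lemma~\ref{lem:alg}(iii), this yields $\cE[w]\ge-o(1)\,T(p,p)$. By \eqref{eq:flux1}, the negative part of $\cE[w]$ contributes nothing in the limit. In $G$ we have $\cE[w]\to\cE[u]\ge0$ locally uniformly. So the lower limit of the second integral is at least $\int_G\cE[u]\,dx$.

By \eqref{eq:flux1}, the first term on the right of \eqref{eq:tested} tends, as $\delta\to0$, to
\[
\gamma\Phi\int_0^L\zeta g^m\,dt\le\gamma\Phi\int_R^\infty\phi_R'(s)^{m+1}\,ds
=\frac{\gamma\,\Phi\,c^{m+1}R}{(m+1)q-1}=\frac{c^{m+1}\Phi}{q'}\,R .
\]
In $G$, the bounds \eqref{eq:G} give
\[
|Du|^{m+2}\,T_{k-2}(D^2u)(Du,Du)\le C|x|^{1-(m+1)q}\,T_{k-1}(D^2u)(Du,Du).
\]
The exponent of $|x|$ is negative, so the last term of \eqref{eq:tested} tends to zero by \eqref{eq:flux1}. Altogether,
\[
\frac{c^{m+1}\Phi}{q'}\,(R_*-R)+\int_G\cE[u]\,dx\le0 .
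\]
By Proposition~\ref{prop:grad}, $R_*\ge R$, and both terms of $\cE[u]$ are nonnegative. In view of \eqref{eq:G}, we obtain
\begin{equation}\label{eq:equality}
|Dv|=1\quad\text{and}\quad\cS(D^2u)(Du,Du)=0\qquad\text{in }G .
\end{equation}

\step{Step 4: identification of the solution near infinity.}
In $G$ we have $D^2v\,Dv=0$. Let $\kappa$ be the restriction of $D^2v$ to $Dv^\perp$. Then
\[
D^2u=\phi_R'(v)\,\bigl(\kappa\oplus(-q/v)\bigr).
\]
The equation and Lemma~\ref{lem:alg}(i) give $\kappa\in\Gamma_k$ and $Q_k(\kappa)=q/v$. By \eqref{eq:Seig} and \eqref{eq:equality}, $Q_{k-1}(\kappa)=q'/v$. Equality thus holds in the first inequality of \eqref{eq:newton}, and $\kappa=I/v$. It follows that $D^2(v^2/2)=I$ in the connected set $G$. Hence $v^2-|x-x_0|^2$ is constant in $G$ for some $x_0$. The constant is zero because $|Dv|=1$. So $v=|x-x_0|$ in $G$.

\step{Step 5: identification of the solution everywhere.}
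Apply the Lipschitz bound for $v$ along rays issuing from $x_0$. This gives $v\ge|x-x_0|$ in $\R^n$. Therefore $K\subset\overline{B_R(x_0)}$, and in $D=\{|x-x_0|>R\}$ we have
\[
u\ge u_0:=\phi_R(|x-x_0|),
\]
with equality near infinity.

Suppose that $u\not\equiv u_0$ in $D$. Then there is a closed ball $\overline{B_s(z)}\subset D$ on which $u>u_0$, except at a single boundary point $\bar x$. Let $h=e^{-N|x-z|^2}-e^{-Ns^2}$, and let $B'$ be a small ball centered at $\bar x$. For large $N$ we have $T_{k-1}(D^2u_0):D^2h>0$ on $\overline{B'}$. For small $\eps>0$, it follows that $D^2(u_0+\eps h)\in\Gamma_k$ in $B'$, and that $u_0+\eps h<u$ on $\partial B'$. The two functions agree at $\bar x$. Hence $u-u_0-\eps h$ has an interior minimum in $B'$, which is impossible for a supersolution.

Thus $u=u_0$ in $D$, and $u=0$ on $\partial B_R(x_0)$. Since $u$ is subharmonic and is positive in $E$, the ball $\overline{B_R(x_0)}$ is contained in $K$. \hfill$\Box$

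\section{The construction of solutions with linear growth}\label{sec:sharp}

\noindent\textit{Proof of Theorem~\ref{thm:sharp}.}
Fix $\alpha\in(0,1)$. Let $\cX^j$ be the space of functions in $C^{j,\alpha}(S^{n-1})$ which have mean zero and are invariant under $O(1)\times O(n-1)$. Let $\Pi$ denote subtraction of the mean. For small $\eps>0$ put
\[
\cB=\{f\in\cX^2:\|f\|_{C^{2,\alpha}}\le\eps\},\qquad
K_f=\{r\theta:\ \theta\in S^{n-1},\ 0\le r\le1+f(\theta)\}.
\]
The bodies $K_f$, $f\in\cB$, are uniformly convex. Since $k\ge2$, the function
\[
\eta(x)=\eps^2\sqrt{1+x_1^2}
\]
is an entire solution of \eqref{eq:main}. We use it as boundary data on a large sphere $\partial B_\rho$ and choose $f$ by a fixed point argument. Throughout, $\rho>1/\eps$, and the constants $C$ are independent of $\eps$, $\rho$ and $f\in\cB$.

\step{Step 1: a Dirichlet problem.}
For $t\ge0$, consider \eqref{eq:main} in $B_\rho\setminus K_f$ with $u=0$ on $\partial K_f$ and $u=\eta+t$ on $\partial B_\rho$. Put
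\[
V=\frac{U-F(3/2)}{F(\rho)-F(3/2)},\qquad
\underline u=\eta-2\eps^2+(t+2\eps^2)V,\qquad \overline u=\eta+t .
\]
The function $\max(0,\underline u)$ is a subsolution with the required boundary values. Upper barriers are given by $\overline u$ and by large multiples of $F(2|x-z|)$, where $B_{1/2}(z)\subset K_f$ is an interior tangent ball. Perron's method and Lemma~\ref{lem:visc}(ii) give a unique solution $u^t$. It is invariant under $O(1)\times O(n-1)$.

By comparison, $u^0\le\eta$, and $u^t+sV\le u^{t+s}\le u^t+s$ for $s>0$. So there is exactly one $t$ with $\max_{\partial B_2}u^t=F(2)$. Let $u$ be this solution, extended by zero to $K_f$. The inequality $\underline u\le F(2)$ on $\partial B_2$ gives $t+2\eps^2\le C(F(\rho)-F(3/2))$. Hence, in $B_\rho\setminus K_f$,
\begin{equation}\label{eq:barriers}
0\le\overline u-u\le C\bigl(F(\rho)-U\bigr),\qquad u\ge\max(0,\eta-2\eps^2).
\end{equation}
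The interior tangent balls, used now in $B_2\setminus K_f$, give $u\le C\dist(\cdot,K_f)$ in $B_2$. These are Lipschitz bounds at both boundary components. Comparing $u$ with its translates, we obtain
\begin{equation}\label{eq:lip}
|Du|\le C\quad\text{in }B_\rho .
\end{equation}

\step{Step 2: closeness to the fundamental solution.}
Let $x^*$ be the reflection of $x$ in a hyperplane through the origin. Comparison in each half of $B_\rho\setminus\overline B_{1+\eps}$ gives
\[
u(x^*)\le u(x)+\eps^2|x-x^*|+C\eps .
\]
Thus the oscillation of $u$ on $\partial B_{1/\eps}$ is at most $C\eps$. Define $\lambda\ge0$ by $\lambda F(1/\eps)=\min_{\partial B_{1/\eps}}u$. By comparison, $|u-\lambda U|\le C(1+\lambda)\eps$ in $B_{1/\eps}\setminus K_f$. The normalization on $\partial B_2$ forces $\lambda=1+O(\eps)$, so
\begin{equation}\label{eq:close}
|u-U|\le C\eps\,(1+|U|)\quad\text{in }B_{1/\eps}\setminus K_f .
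\end{equation}
By Lemma~\ref{lem:savin}, $(u-U)/\eps$ is bounded in $C^3$ on each compact subset of $\{|x|>1\}$ as $\eps\to0$.

\step{Step 3: linearization of the boundary gradient.}
Let $Y_j$ be a spherical harmonic of degree $j$. By \eqref{eq:L}, $\cL(r^bY_j)=0$ exactly when
\[
b(b-1)+qb=\frac{q}{n-1}\,j(j+n-2).
\]
For $j=1$ the roots are $1$ and $-q$. For $j\ge2$ one root exceeds $1$, and the other is $-a_j$ with $a_j\ge a_2>q$. The expansion $f=\sum f_j$ of $f\in\cX^2$ contains only degrees $j\ge2$. Put
\[
\omega_f=-\sum r^{-a_j}f_j,\qquad
\Lambda f=\partial_r\omega_f|_{r=1}-qf=\sum(a_j-q)f_j .
\]
The operator $\Lambda^{-1}$ is bounded for the $L^2$ norm. By the Schauder theory of the oblique derivative problem for $\cL$, it follows that $\Lambda:\cX^2\to\cX^1$ is an isomorphism.

For $f$ and $h$ small in $C^{2,\alpha}(S^{n-1})$, consider \eqref{eq:main} in $B_2\setminus K_f$, with value $0$ on $\partial K_f$ and value $F(2)+h(\theta)$ at $2\theta$. Pull this problem back to $B_2\setminus\overline B_1$ by the map $r\theta\mapsto(r+(2-r)f(\theta))\theta$. The Dirichlet problem for $\cL$ is uniquely solvable there. The implicit function theorem therefore gives a $C^{2,\alpha}$ solution near $U$ whose pullback depends smoothly on $(f,h)$. It is admissible, because $D^2U$ lies in the open set $\Gamma_{k-1}$. Regard the length of its gradient on $\partial K_f$ as a function of $\theta$, apply $\Pi$, and call the result $\cG(f,h)$. Then $\cG$ is a smooth map into $C^{1,\alpha}(S^{n-1})$, with $\cG(0,0)=0$ and
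\begin{equation}\label{eq:DG}
D\cG(0,0)(f,h)=\Pi\bigl(\partial_r\omega|_{r=1}-qf\bigr).
\end{equation}
Here $\cL\omega=0$ in the annulus, $\omega=-f$ for $r=1$, and $\omega=h$ for $r=2$; we have used $F'(1)=1$ and $F''(1)=-q$.

Now take $h(\theta)=u(2\theta)-F(2)$, which is $O(\eps)$ in $C^3$ by Step~2. By uniqueness the solution just described is $u$. Hence
\begin{equation}\label{eq:C2a}
\|u-U\|_{C^{2,\alpha}(\overline{B_2\setminus K_f})}\le C\eps .
\end{equation}
Define $\cN(f)=\cG(f,h)\in\cX^1$. We claim that, uniformly in $f\in\cB$ and $\rho>1/\eps$,
\begin{equation}\label{eq:lin}
\|\cN(f)-\Lambda f\|_{C^{1,\alpha}}=o(\eps)\qquad\text{as }\eps\to0 .
\end{equation}
Take any sequence of triples $(\eps,f,\rho)$ with $\eps\to0$. Along a subsequence, $f/\eps\to\hat f\in\cX^2$ uniformly, and $(u-U)/\eps\to\hat\omega$ in $C^{2,\alpha}_{\mathrm{loc}}(\{|x|>1\})$. The limit satisfies $\cL\hat\omega=0$. By \eqref{eq:C2a} it takes the boundary values $-\hat f$ continuously, and by \eqref{eq:close} it grows sublinearly. Expanding in spherical harmonics, we see that $\hat\omega-\omega_{\hat f}$ is radial. It follows that
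\[
\Pi h=\omega_f|_{r=2}+o(\eps)\quad\text{in }C^{2,\alpha}(S^{n-1}).
\]
Adding a constant to $h$ does not change \eqref{eq:DG}, and $D\cG(0,0)(f,\omega_f|_{r=2})=\Lambda f$. This proves \eqref{eq:lin}.

\step{Step 4: the fixed point and the limit $\rho\to\infty$.}
By \eqref{eq:lin}, we may fix $\eps$ so small that $f\mapsto f-\Lambda^{-1}\cN(f)$ maps $\cB$ into itself for every $\rho>1/\eps$. The convex set $\cB$ is compact in the $C^0$ topology, which agrees on $\cB$ with the $L^2$ topology. If $f_i\to f$ in this topology, then the corresponding solutions converge uniformly, by \eqref{eq:lip} and the uniqueness in Step~1. By \eqref{eq:C2a}, $\cN(f_i)\to\cN(f)$ uniformly. So the map is continuous, and Schauder's fixed point theorem gives $f_\rho\in\cB$ with $\cN(f_\rho)=0$. The corresponding solution $u_\rho$ has constant gradient length $c_\rho=1+O(\eps)$ on $\partial K_{f_\rho}$.

By \eqref{eq:lip} and \eqref{eq:C2a}, we can pass to a limit $(f,u,c)$ along a sequence $\rho\to\infty$. Put $K=K_f$. Then $u$ is a nonnegative Lipschitz solution in $E$, of class $C^{2,\alpha}$ up to $\partial K$, with $u=0$ and $u_\nu=c>0$ on $\partial K$. By \eqref{eq:barriers},
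\begin{equation}\label{eq:linear}
u\ge\eps^2(|x_1|-2).
\end{equation}

For $|\xi|\le1/2$, the function $\frac12(u_\rho(x+\xi)+u_\rho(x-\xi))$ is a subsolution in $B_{\rho-1}\setminus\overline B_2$. We compare it with $u_\rho$, using Step~2 on the inner sphere and \eqref{eq:barriers} on the outer sphere. This gives
\[
u_\rho(x+\xi)+u_\rho(x-\xi)-2u_\rho(x)\le C|\xi|^2+C\bigl(F(\rho)-F(\rho-1)\bigr).
\]
The last term tends to zero. So $D^2u\le CI$ for $|x|>2$, and since $u$ is subharmonic, $D^2u$ is bounded there. Together with Step~2 and \eqref{eq:C2a}, this shows that $u\in C^{1,1}_{\mathrm{loc}}(\overline E)$.

\step{Step 5: $K$ is not a ball.}
Suppose that $K$ is a ball. Since $f$ is even and has mean zero, $K=\overline B_1$. Redefine $u$ as $cU$ in $B_1\setminus\{0\}$. The first derivatives match on $\partial B_1$. So $u\in C^{1,1}_{\mathrm{loc}}(\R^n\setminus\{0\})$, and $D^2u\in\partial\Gamma_k$ almost everywhere.

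Write $x=(x_1,x')$ and $s=|x'|$. The set $D=\{s>0\}$ is connected because $n\ge3$. Let $\mathcal O\ne\emptyset$ be the interior of $\{x\in D:u=cU\}$, and let $z\in D\cap\overline{\mathcal O}$. We show that $u$ is real analytic near $z$.

The function $u$ depends only on $(x_1,s)$. Let $N$ be its $2\times2$ Hessian in these variables. The other $n-2$ eigenvalues of $D^2u$ equal $a=u_s/s$. The function $a$ is Lipschitz near $z$, and $a(z)=c|z|^{-q-1}>0$. With $b_i=\binom{n-2}{k-2+i}$,
\[
0=\sigma_k(D^2u)=a^{k-2}\bigl(b_0\det N+b_1a\tr N+b_2a^2\bigr).
\]
Thus, almost everywhere near $z$,
\begin{equation}\label{eq:MA}
\det(b_0N+b_1aI)=(b_1^2-b_0b_2)\,a^2,\qquad\text{where }b_1^2-b_0b_2>0 .
\end{equation}
The eigenvalues of $a^{k-2}(b_0N+b_1aI)$ are eigenvalues of $T_{k-1}(D^2u)$, so they are nonnegative. They are also bounded, and by \eqref{eq:MA} they are bounded away from zero. After taking square roots, \eqref{eq:MA} is therefore a concave equation for $N$, with Lipschitz coefficient $a$, which is uniformly elliptic along $u$. The Evans--Krylov and Caffarelli estimates \cite[Theorems~6.6 and~8.1]{CC} show that the second derivatives of $u$ are H\"older continuous near $z$. Since \eqref{eq:MA} is an analytic elliptic equation for $u$, the function $u$ is analytic there \cite{Morrey}.

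Hence $z\in\mathcal O$. By connectedness $u=cU$ in $D$, which contradicts \eqref{eq:linear}. \hfill$\Box$

\end{document}
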